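\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bV}{\overline{V}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

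\begin{document}

\title[Le tore retrouv\'e]{Le tore retrouv\'e: interpretable groups in coloured fields and fusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to definable isomorphism the connected groups interpretable in a green field, collapsed or not. They are given by algebraic groups equipped with a central torus and a toric quotient. In a red field, or in a fusion over a vector space, a connected interpretable group is a finite central quotient of the homology of a three-term complex. In a fusion over equality it is a central product, and in a black field it is algebraic.
\end{abstract}
\maketitle

\section*{Introduction}

Much of the theory of groups of finite Morley rank has grown around the conjecture of Cherlin and Zilber that the infinite simple ones are algebraic. Hrushovski's amalgamation method provides exotic structures on which to test it, and one would like to know all the groups that these structures interpret.

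Applied to an algebraically closed field $K$, the method gives Poizat's \emph{coloured fields} \cite{Po99,Po01}. A \emph{black} field carries a distinguished subset, a \emph{red} field an additive subgroup $R$ in characteristic $p$, and a \emph{green} field a divisible torsion-free subgroup $U\le K^*$ in characteristic $0$. These theories have infinite rank, and each can be \emph{collapsed} to Morley rank $2$ \cite{BH,BMZred,BHMW}. The collapsed green field is a bad field. The method also \emph{fuses} two countable strongly minimal theories $T_1$ and $T_2$ with the definable multiplicity property, either over equality \cite{Hr92} or over a common vector space $V$ on a finite field \cite{HH,BMZfus}. Here too there is a free version and a collapsed one.

Blossier, Martin-Pizarro and Wagner first described the definable groups of these structures modulo their centres \cite{BMW15,Wa}. In \cite[Th\'eor\`eme A]{BMW} they then showed that a group interpretable in the \emph{collapsed green} field is \emph{isogenous} to some $E/\Gamma$, where $E$ is a definable subgroup of an algebraic group and $\Gamma$ is central and isogenous to a power of $U$. Their proof uses the rigidity of tori, and they observe that it does not apply directly to the red field. It also uses elimination of imaginaries, which is not available before the collapse. In the same paper they describe the definable subgroups of algebraic groups in green and red fields and, modulo a finite kernel, the definable groups in a fusion over equality. They close by asking about interpretable groups in that fusion, and about groups in the fusion over a vector space.

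We treat all these structures together, collapsed or not, and we replace isogeny by isomorphism. In the green case this leads to a complete classification. For a torus $Z\cong(K^*)^n$, let $Z_U$ be the subgroup corresponding to $U^n$. A \emph{triple} $(H,L,Z)$ consists of connected algebraic groups $Z\le L\trianglelefteq H$ such that $H/L$ is a torus and $Z$ is a central torus of $H$. Put
\[
E(H,L)=\{h\in H: hL\in (H/L)_U\},\qquad G(H,L,Z)=E(H,L)/Z_U .
\]
A \emph{morphism} of triples is an algebraic homomorphism $H\to H'$ sending $L$ into $L'$ and $Z$ into $Z'$. It is an \emph{equivalence} if it is an isogeny and restricts to isomorphisms $L\to L'$ and $Z\to Z'$. The fifth section contains the proof of the following result (Theorems \ref{T:green} and \ref{T:hom}).

\begin{thmA}
In a green field, collapsed or not, every connected interpretable group is definably isomorphic to some $G(H,L,Z)$. Two triples give definably isomorphic groups if and only if some third triple admits an equivalence to each of them.
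\end{thmA}

The list therefore does not depend on the collapse. We also determine all definable homomorphisms between these groups. The sixth section deals with the two cases where the underlying field of scalars is finite (Theorem \ref{T:red}).

\begin{thmB}
In a red field, or in a fusion over a vector space, collapsed or not, every connected interpretable group is definably isomorphic to the quotient by a finite central subgroup of the homology $\ker\rho/\im\iota$ of a complex
\[
R^s\xrightarrow{\ \iota\ }H\xrightarrow{\ \rho\ }(K/R)^r,
\qquad\text{respectively}\qquad
V^s\xrightarrow{\ \iota\ }H_1\times H_2\xrightarrow{\ \rho\ }V^r ,
\]
in which $\iota$ has finite kernel and central image. In the red field, $H$ is algebraic, and $\iota$ and $\rho$ are induced by homomorphisms $K^s\to H$ and $H\to K^r$ definable in the pure field. In the fusion, $\iota=(\iota_1,\iota_2)$ and $\rho=\rho_1-\rho_2$, where $H_k$, $\iota_k$ and $\rho_k$ are interpretable in $T_k$.
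\end{thmB}

In the last section there is no linear structure, and the two outer terms disappear (Theorem \ref{T:black}).

\begin{thmC}
In a black field, collapsed or not, every interpretable group is definably isomorphic to an algebraic group. In a fusion over equality, collapsed or not, every connected interpretable group is definably isomorphic to $(H_1\times H_2)/F$, where $H_k$ is interpretable in $T_k$ and $F$ is finite and central.
\end{thmC}

Theorems B and C answer the two questions of \cite{BMW}. For groups definable in the uncollapsed black field, Theorem C is due to Poizat \cite{Po99}. Corollary \ref{C:all} covers groups which are not connected.

Several ingredients come from \cite{BMW}: the linear relation between the coloured points carried by a group configuration, the use of Ziegler's lemma on stabilisers, and the analysis of subgroups that we extend in Lemma \ref{L:sub}. Groups of a similar shape occur in pairs of algebraically closed fields \cite{BM}. The main new step is in the third section. We represent generic elements by real tuples, and work over a model which contains their quotients. The failure of self-sufficiency then becomes a cocycle, which we trivialise by adding generic coloured points. After that, canonical bases computed in the reducts form a group configuration, from which the original group can be recovered exactly.

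\section{Preliminaries}

All theories are countable and $\omega$-stable, and we work in a monster model. Imaginaries are always allowed: $\acl$ and $\dcl$ are taken in $T^{\mathrm{eq}}$, and \emph{definable} means interpretable with parameters. We refer to \cite{Po87,Pi} for stable groups. Recall that type-definable groups are definable, and that a definable subgroup of a connected group containing a generic element is the whole group.

The first fact is due to Ziegler \cite{Zi} for abelian groups, and is \cite[Lemme 1.2]{BMW} in general.

\begin{fact}\label{F:stab}
Let $h,h'$ be elements of a group definable over a model $M$. If $h$, $h'$ and $hh'$ are pairwise independent over $M$, then each of them is generic over $M$ in an $M$-definable right coset of a connected $M$-definable subgroup.
\end{fact}

The second is Hrushovski's group configuration theorem \cite{Hr86}, \cite[Theorem 5.4.5]{Pi}.

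\begin{fact}\label{F:config}
Let $M$ be an $\aleph_1$-saturated model, and let $n_{ij}=n_{ji}$ be finite tuples, for distinct $i,j\in\{0,1,2,3\}$. Suppose that $n_{jl}\in\acl(Mn_{ij}n_{il})$ for all distinct $i,j,l$, and that for each $i$ the three tuples $n_{ij}$ are independent over $M$. Then there is a connected $M$-definable group with generic elements $h_{01}$, $h_{12}$ and $h_{02}=h_{12}h_{01}$ which are interalgebraic over $M$ with $n_{01}$, $n_{12}$ and $n_{02}$ respectively.
\end{fact}

The four lines of the quadrangle are the triples $\{n_{ij},n_{il},n_{jl}\}$. The remaining non-collinear triples, such as $n_{01},n_{12},n_{23}$, are independent because $n_{23}\in\acl(Mn_{12}n_{13})$.

We shall also use germs of definable maps, as in the proof of that theorem.

\begin{lemma}\label{L:germs}
Let $h$ be generic in a connected group $H$ over a model $M$, and let $c\in\acl(Mh)$ be a finite tuple containing $h$. Let $\widehat H$ be the group of germs of invertible definable maps from $\tp(c/M)$ to itself which act on the coordinate $h$ by a left translation. If one of these translations is by an element generic over $M$, then $\widehat H$ is $M$-definable.
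\end{lemma}

\begin{proof}
Since $c$ has finitely many conjugates over $Mh$, the natural map $\widehat H\to H$ has finite kernel. Its image is $M$-invariant, so contains all generic elements. The germs above generic elements are conjugates over $M$ of finitely many germs, and so lie in one definable family. Every germ is a product of two of them, so all of $\widehat H$ lies in one definable family. Within it, $\widehat H$ is type-definable by definability of $\tp(c/M)$.
\end{proof}

Let $T_k$ be a reduct of $T$. We mark notions computed in $T_k$ with the index $k$. Independence over a model implies $T_k$-independence. The \emph{envelope} of a subgroup $E$ of a $T_k$-definable group is the least $T_k$-definable subgroup containing it. If $E$ is definable over $M$ and connected, with generic $a$, then its envelope is the $T_k$-stabiliser of $\tp_k(a/M)$. So the envelope is connected in $T_k$, and $a$ is $T_k$-generic in it (see \cite[\S1]{BMW}).

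\section{Des go\^uts et des couleurs}\label{S:spans}

Until the last section, $T$ is one of the following theories, collapsed or not. Each comes with reducts $(T_k)_{k\in I}$, a weight $\epsilon$, and a definable $\F$-vector space $V$ inside a group $\bV$ which is definable in every $T_k$.
\begin{itemize}
\item A green field: $V=U$, $\bV=K^*$ and $\F=\Q$.
\item A red field: $V=R$, $\bV=K^+$ and $\F=\F_p$.
\item A fusion over a vector space on a finite field $\F$: $V=\bV$ is the universe.
\end{itemize}
For fields, $I=\{1\}$, $T_1$ is the theory of the pure field, and $\epsilon=2$. For fusions, $I=\{1,2\}$ and $\epsilon=1$. We write $\bV$ additively, except in arguments specific to the green field.

A \emph{substructure} is an algebraically closed subfield in the case of fields, and a subspace in the case of fusions. With $d_k$ denoting Morley rank in $T_k$, the predimension is
\[
\delta(X'/X)=\epsilon\sum_{k\in I} d_k(X'/X)-\dim_\F\big((X'\cap V)/(X\cap V)\big).
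\]
A substructure $X$ is \emph{self-sufficient} if $\delta(X'/X)\ge0$ for all finitely generated extensions $X'$. The dimension $d(a/B)$ is the predimension of the self-sufficient closure of $Ba$ over that of $B$. We need only the following standard properties. See \cite{Po01,BHMW,Hi,BMZred,HH,BMZfus}, and the accounts in \cite{Wa} and \cite[\S6]{BMW15}.

\begin{fact}\label{F:amalgam}
The theory $T$ is $\omega$-stable, and the following hold.
\begin{enumerate}
\item Models are self-sufficient. The self-sufficient closure of a set lies in its algebraic closure.
\item A bijection between self-sufficient substructures which fixes a model pointwise, respects $V$ and is elementary in each $T_k$ is elementary in $T$.
\item We have $d(ab/B)=d(a/Bb)+d(b/B)$. If $a\ind_BC$, then $d(a/BC)=d(a/B)$.
\item Over any small set there are an element of $V$ of dimension $1$ and an element of $\bV$ of dimension $\epsilon$.
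\end{enumerate}
\end{fact}

For the free fusion, (2) is often stated for subspaces closed under both $\acl_k$. This makes no difference. If $X$ is self-sufficient, then so is $\acl_1(X)$, and a linear basis of $\acl_1(X)$ over $X$ is $T_2$-independent over $X$. Thus isomorphisms extend to $\acl_1(X)$, and likewise to $\acl_2(X)$.

Over a model, each $T_k$ weakly eliminates imaginaries. So $d$ makes sense for tuples of $T_k$-imaginaries. It will be convenient to keep the reducts apart, as follows.

\begin{definition}
A \emph{span} $A$ over a model $N$ consists of a subspace $\lin A\le V$ of finite dimension over $V\cap N$ and, for each $k$, an algebraically closed subset $A^{(k)}$ of $T_k^{\mathrm{eq}}$ which contains $N\cup\lin A$ and has finite rank over $N$. For spans $A\subseteq B$ over $N$, put
\[
\delta(B/A)=\epsilon\sum_k d_k(B^{(k)}/A^{(k)})-\dim_\F(\lin B/\lin A).
\]
The span $A$ is \emph{strong} if $\delta(B/A)\ge0$ for all such $B$.
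\end{definition}

We regard $N$ as a span, with $\lin N=V\cap N$. Intersections are taken componentwise, and $A+B$ is the least span containing $A$ and $B$. For $a=(a_k)_{k\in I}$, where $a_k$ is a $T_k$-imaginary, $N(a)$ is the span with linear part $\lin N$ and components $\acl_k(Na_k)$. For a real tuple $a$ we take all $a_k=a$. For a finite tuple $t$ in $V$, the span $A[t]$ has linear part $\lin A+\F t$ and components $\acl_k(A^{(k)}t)$. When a span is used as a set of parameters, we mean the union of its components.

Since linear dimension is modular, we have
\begin{equation}\label{E:submod}
\delta(B+B'/B')\le\delta(B/B\cap B').
\end{equation}
Here $B'$ may be a span over a larger model than $B$.

\begin{lemma}\label{L:span}
\begin{enumerate}
\item Every span $A$ over $N$ lies in a strong span $\cl A$ over $N$ which is contained in all strong spans containing $A$. It has the form $A[t]$, lies in $\acl(A)$, and satisfies $\delta(\cl A/N)=d(A/N)$.
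\item If $A$ is strong, then $\lin A=V\cap\bigcap_kA^{(k)}$. Let $B$ be strong too, and let $f_k:A^{(k)}\to B^{(k)}$ be $T_k$-elementary bijections fixing a model pointwise. If they all induce the same bijection $\lin A\to\lin B$, then $\bigcup_k f_k$ is elementary.
\item Let $A\subseteq B,B'$ be strong, with $B\ind_AB'$, where $A$ and $B$ are spans over the same model. Then $B+B'$ is strong. If moreover $\lin B\cap\lin B'=\lin A$, then $B^{(k)}\ind^k_{A^{(k)}}B'^{(k)}$ for each $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finitely generated substructure $X$ over $N$ gives a span $(X\cap V,(\acl_k X)_k)$ with the same predimension. Conversely, every span $B$ lies in one of this kind whose predimension is no larger. For fields, replace $\lin B$ by $V\cap B^{(1)}$, which has finite dimension over $\lin N$ because $N$ is self-sufficient. For fusions, adding an element of some $B^{(k)}$ to the linear part does not increase $\delta$, and we add finitely many real generators of each component in this way.

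Hence the minimum of $\delta(B/N)$ over all $B\supseteq A$ is $d(A/N)$, and it is attained inside $\acl(A)$. Let $D\subseteq\acl(A)$ attain it and be minimal under inclusion. Then $D$ is strong, and $D$ is obtained from $A$ by adding a basis of $\lin D$ over $\lin A$. If $B\supseteq A$ is strong, then $D\cap B$ also attains the minimum by \eqref{E:submod}, so $D\subseteq B$.

(2) An element $v\in V\cap\bigcap_kA^{(k)}$ outside $\lin A$ would give $\delta(A[v]/A)=-1$. For fields, the second claim is now Fact \ref{F:amalgam}(2).

For fusions, take tuples $t_k$ in $V\cap A^{(k)}$, each linearly independent over $\lin A$. They are jointly independent by the first claim, so
\[
0\le\delta(A[t_1t_2]/A)=d_1(t_2/A^{(1)})+d_2(t_1/A^{(2)})-|t_1|-|t_2|\le0 .
\]
Thus $A[t_1t_2]$ is strong, $t_2$ is $T_1$-independent over $A^{(1)}$, and $t_1$ is $T_2$-independent over $A^{(2)}$. Letting the $t_k$ grow, we see that the subspace $(V\cap A^{(1)})+(V\cap A^{(2)})$ is self-sufficient. The same holds for $B$, and the linear map induced by $f_1$ and $f_2$ between these two subspaces is elementary in both reducts. Apply Fact \ref{F:amalgam}(2) and weak elimination of imaginaries.

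(3) Suppose first that $\lin B\cap\lin B'=\lin A$. By (1) and Fact \ref{F:amalgam}(3),
\[
\delta(B/A)=d(B/A)=d(B/B')\le\delta(B+B'/B')\le\delta(B/A).
\]
Equality in the first inequality says that $B+B'$ is strong. Equality in the second gives the $T_k$-independence. In general, replace $A$ by $B\cap B'$, which is strong by (1).
\end{proof}

\begin{lemma}\label{L:generic}
The groups $V^s$ and $\prod_k\bV^s$ are connected. Over a model, their generic types are their only types of dimension $s$ and $2s$ respectively. If $A$ is strong and $u\in V^s$ is generic over $A$, then $A[u]$ is strong and the coordinates of $u$ are $T_k$-independent over $A^{(k)}$.
\end{lemma}

\begin{proof}
If $u\in V^s$ has $d(u/A)=s$, then $s\le\delta(A[u]/A)\le s$. So $A[u]$ is strong and $u$ is $T_k$-independent. For fields, similarly, if $b\in\bV^s$ has dimension $2s$ over a model $N$, then $N(b)$ is strong and $b$ is algebraically independent. Such tuples exist by Fact \ref{F:amalgam}(4), and their types are unique by Lemma \ref{L:span}(2). These types are therefore invariant under translation.
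\end{proof}

A \emph{standard group} is a product $H=\prod_{k\in I}H_k$, where $H_k$ is $T_k$-definable. For fields, this is an algebraic group up to definable isomorphism. A subgroup of $H$ is \emph{dense} if its projection to each $H_k$ has envelope $H_k$. Let $Q$ be the quotient of $\prod_k\bV$ by the diagonal copy of $V$. Thus $Q=\bV/V$ for fields, and $Q\cong V$ for fusions. A family of $T_k$-definable homomorphisms $\rho_k:H_k\to\bV^r$ induces a \emph{standard map} $\rho:H\to Q^r$. Its kernel consists of those $h$ for which all the $\rho_k(h_k)$ are equal to one element of $V^r$.

\section{Du c\^ot\'e du cocycle}\label{S:cocycle}

Fix a connected group $G$, definable over an $\aleph_1$-saturated model $M$. Choose a real tuple $y$ and an $M$-definable map $\pi$ such that $\pi(y)$ is generic in $G$ over $M$. Let $\yy=(y_0,y_1,y_2,y_3)$ be independent realisations of $\tp(y/M)$, and put
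\[
x_i=\pi(y_i),\qquad g_{ij}=x_jx_i^{-1}.
\]
Let $N$ be a saturated model of cardinality greater than $|M|$ which contains $M$ and all $g_{ij}$, and is independent from $\yy$ over them. In this section $i,j,l,m$ denote the four indices in any order.

If $i\in\Sigma\subseteq\{0,1,2,3\}$, the elements $g_{ij}$ with $j\notin\Sigma$ are independent generics over $M$ and the tuple $y_\Sigma$. Hence
\begin{equation}\label{E:base}
y_i\ind_MN,\qquad y_iy_j\ind_{Mg_{ij}}N,\qquad y_iy_jy_l\ind_{Mg_{ij}g_{il}}N .
\end{equation}
The four $y_i$ are independent over $Mx_0x_1x_2x_3$, and thus over $Nx_0x_1x_2x_3$. As every $x_j$ is definable over $Ny_i$,
\begin{equation}\label{E:fibre}
y_j,\ y_l,\ y_m\ \text{ are independent over }Ny_i .
\end{equation}

The example to keep in mind is $G=K^*/U$, with $y$ generic in $K^*$. If $n\in N$ represents $g_{01}$, then $y_1/(y_0n)$ is a green point which is seen by neither $y_0$ nor $y_1$ alone. Our aim is to distribute such points among the four indices.

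Put $Y=\cl{N(\yy)}$ and
\[
W_i=\lin Y\cap\big(\lin N+(V\cap\acl(My_i))\big).
\]
Choose a finite tuple $t_i$ in $W_i\cap\acl(My_i)$ which spans $W_i$ over $\lin N$, and set
\[
A_i=\cl{M(y_i)[t_i]},\qquad Y_i=N+A_i,\qquad Y_{ij}=\cl{Y_i+Y_j},\qquad W_{ij}=\lin Y_{ij}.
\]
Then $A_i\subseteq Y\cap\acl(My_i)$, so $\lin Y_i=W_i$. By \eqref{E:base} and Lemma \ref{L:span}(3), $Y_i$ is strong. Note that $Y_{ij}\subseteq Y\cap\acl(Ny_iy_j)$.

\begin{lemma}\label{L:free}
We have $W_{ij}\cap(W_{il}+W_{im})=W_i$ and $W_{jl}\subseteq W_{ij}+W_{il}$. Moreover $Y_{ij}^{(k)}$ and $Y_{il}^{(k)}$ are $T_k$-independent over $Y_i^{(k)}$.
\end{lemma}

\begin{proof}
We may take $(i,j,l,m)=(0,1,2,3)$. By saturation, there are models $P_1,P_2,P_3\subset N$ containing $M$, independent over $M$, with $g_{0j}\in P_j$. By \eqref{E:base} and Lemma \ref{L:span}(3), the span $N+\cl{P_j+A_0+A_j}$ is strong, so it contains $Y_{0j}$. Therefore
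\[
W_{0j}\subseteq\lin N+(V\cap\acl(P_jy_0y_j)).
\]
Write $P=P_2\cup P_3$. An element $w\in W_{01}\cap(W_{02}+W_{03})$ is then congruent modulo $\lin N$ to some $z\in V\cap\acl(P_1y_0y_1)$, and also to some $z'\in V\cap\acl(Py_0y_2y_3)$.

Since $\yy\ind_{P_1P}N$, the element $\nu=z-z'$ of $N$ lies in $\acl(P_1P)$. By \eqref{E:fibre} we have $z'\in\acl(Ny_0)$, and then $z'\in\acl(Py_0)$ by \eqref{E:base}. So
\[
z=z'+\nu,\qquad z'\in V\cap\acl(Py_0),\qquad \nu\in V\cap\acl(PP_1).
\]
The existence of such a decomposition is expressed by a formula in $\tp(P/\acl(P_1y_0y_1))$. Now $P\ind_MP_1y_0y_1$, so this type is finitely satisfiable in $M$. Hence $z=z''+\nu''$, with $z''\in V\cap\acl(My_0)$ and $\nu''\in V\cap P_1$. As $w\in\lin Y$, we conclude that $w\in W_0$.

By \eqref{E:fibre}, $Y_{01}\ind_{Y_0}Y_{02}$. Lemma \ref{L:span}(3) gives the $T_k$-independence. It also shows that $Y_{01}+Y_{02}$ is strong, so this span contains $Y_{12}$.
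\end{proof}

\begin{lemma}\label{L:cocycle}
For some $s$ there are tuples $\theta_0,\dots,\theta_3\in(\lin Y)^s$ such that $Y_{ij}=(Y_i+Y_j)[\theta_j-\theta_i]$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Call $(\theta_0,\dots,\theta_3)\in(\lin Y)^4$ a \emph{cocycle} if $\theta_j-\theta_i\in W_{ij}$ for all $i\neq j$. Each $Y_{ij}$ is obtained from $Y_i+Y_j$ by adding finitely many elements of $W_{ij}$. So it suffices to show that every $w\in W_{ij}$ equals $\theta_j-\theta_i$ for some cocycle, and then to concatenate.

Say $w\in W_{01}$. For $j=2,3$, Lemma \ref{L:free} lets us write $w=a_j+b_j$ with $a_j\in W_{0j}$ and $b_j\in W_{1j}$. We claim that $(0,w,a_2,a_3)$ is a cocycle. Only the pair $\{2,3\}$ needs an argument, and for it Lemma \ref{L:free} gives
\[
a_2-a_3=b_3-b_2\in(W_{20}+W_{23})\cap(W_{21}+W_{23})=W_{23}.\qedhere
\]
\end{proof}

The next lemma controls the parameters needed to name a point of $W_{ij}$.

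\begin{lemma}\label{L:cb}
Let $t$ be a finite tuple in $W_{ij}$, and let $e$ be the canonical base of $\tp(y_iy_jt/N)$. Then $e\in\acl(My_iy_jt)$.
\end{lemma}

\begin{proof}
Put $z=y_iy_j$ and $B=\acl(Mg_{ij})$. Then $z\ind_BN$ and $t\in\acl(ez)$. Take a Morley sequence $(e_\alpha)_{\alpha<\omega_1}$ of $\tp(e/B)$ inside $N$. It is also independent over $Mz$.

By homogeneity of $N$ and stationarity, there are automorphisms $\sigma_\alpha$ which fix $\acl(Mz)$ pointwise, fix $N$ setwise, and send $e$ to $e_\alpha$. They preserve $Y_{ij}$, so the tuples $t_\alpha=\sigma_\alpha(t)$ lie in $W_{ij}$. Since $W_{ij}/\lin N$ is countable, there are $\alpha\ne\beta$ such that $t_\alpha-t_\beta$ lies in $N$.

Then $\tp(zt_\alpha/N)$ is a translate of $\tp(zt_\beta/N)$, whence $e_\alpha\in\dcl(e_\beta,t_\alpha-t_\beta)$. But $e_\alpha t_\alpha\ind_{Mz}e_\beta t_\beta$, so $e_\alpha\in\acl(Mzt_\alpha)$. Now apply $\sigma_\alpha^{-1}$.
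\end{proof}

Let $u\in V^s$ be generic over $N\yy$. Choose a model $P$ with $M\subseteq P\subset N$ and $|P|=|M|$, such that $\yy\theta_0\dots\theta_3\ind_PN$. Choose $v_0,\dots,v_3\in(\lin N)^s$ which are independent generics over $P$. Put
\[
u_i=u+\theta_i+v_i,\qquad \tilde y_i=y_iu_i,\qquad \tilde A_i=A_i[u_i],\qquad \tilde Y_i=N+\tilde A_i .
\]
Each $u_i$ is generic over $N\yy$, thanks to $u$. The four $u_i$ are independent generics over $M\yy$, thanks to the $v_i$. Consequently
\begin{equation}\label{E:tilde}
\tilde y_i\ind_MN,\qquad\text{and}\qquad \tilde y_0,\dots,\tilde y_3\text{ are independent over }M.
\end{equation}
By Lemma \ref{L:cocycle} we have $\tilde Y_i+\tilde Y_j=Y_{ij}[u_i]$. Lemmas \ref{L:generic} and \ref{L:free} therefore give
\begin{equation}\label{E:strong}
\tilde Y_i+\tilde Y_j\text{ is strong},\qquad\text{and}\qquad \tilde Y_j^{(k)}\ind^k_{\tilde Y_i^{(k)}}\tilde Y_l^{(k)} .
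\end{equation}

Let $e_{ij}$ be the canonical base of $\tp(y_i,y_j,u_j-u_i/N)$. Since $u_i$ is generic over $N\yy$, we have $\tilde y_i\tilde y_j\ind_{Me_{ij}}N$. In particular $g_{ij}\in\acl(Me_{ij})$. By Lemma \ref{L:cb}, $e_{ij}\in\acl(M\tilde y_i\tilde y_j)$. So by \eqref{E:tilde} the tuples $e_{ij},e_{il},e_{im}$ are independent over $M\tilde y_i$. They lie in $N$, which is independent from $\tilde y_i$ over $M$. Thus
\begin{equation}\label{E:star}
e_{ij},\ e_{il},\ e_{im}\ \text{ are independent over }M.
\end{equation}

Finally, let $n^k_{ij}\in N$ be the canonical base, in $T_k$, of the type over $N$ of a finite tuple generating $(\tilde A_i+\tilde A_j)^{(k)}$ over $M$. Put $B^k_{ij}=\acl_k(Mn^k_{ij})$. The generating tuple is algebraic over $M\tilde y_i\tilde y_j$, so its $T$-type over $N$ is definable over $\acl(Me_{ij})$. Hence $B^k_{ij}\subseteq\acl(Me_{ij})$.

\begin{lemma}\label{L:quad}
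For each $k$, the six tuples $n^k_{ij}$ satisfy the hypotheses of Fact \ref{F:config} in $T_k$. Moreover $g_{01}\in\dcl(\bigcup_kB^k_{01})$.
\end{lemma}

\begin{proof}
The independence hypothesis follows from \eqref{E:star}. Fix $k$, and write $a_i=\tilde A_i^{(k)}$ and $B=B^k_{ij}\cup B^k_{il}$. We have $a_l\ind^k_{Na_i}a_j$ by \eqref{E:strong}, and $a_l\ind^k_{Ba_i}N$ by the choice of $B^k_{il}$. So $a_l\ind^k_{Ba_ia_j}N$. Together with $a_ia_j\ind^k_BN$, this gives $a_ia_ja_l\ind^k_BN$. Hence $n^k_{jl}\in\acl_k(B)$.

For the last claim, it suffices by saturation to show that an automorphism $\sigma$ of $N$ fixing every $B^k_{01}$ pointwise fixes $g_{01}$. By stationarity in $T_k$, the union of $\sigma$ with the identity of $(\tilde A_0+\tilde A_1)^{(k)}$ is $T_k$-elementary. Extend it to a $T_k$-elementary permutation $f_k$ of $(\tilde Y_0+\tilde Y_1)^{(k)}$. The $f_k$ preserve the linear part $\lin N+\lin\tilde A_0+\lin\tilde A_1$ and agree on it. By \eqref{E:strong} and Lemma \ref{L:span}(2), their union is elementary. It fixes $M$, $y_0$ and $y_1$, and so fixes $g_{01}=\pi(y_1)\pi(y_0)^{-1}$.
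\end{proof}

\begin{prop}\label{P:cover}
There are a standard group $H$ and a connected subgroup $S\le G\times H$, both definable over $M$, such that $S$ projects onto $G$ and its generic element $(g,h)$ satisfies $g\in\dcl(M(h))$.
\end{prop}

\begin{proof}
Apply Fact \ref{F:config} in each $T_k$. We obtain a standard group $H$ and elements $h_{01}$, $h_{12}$ and $h_{02}=h_{12}h_{01}$ of $H$ with $M(h_{ij})^{(k)}=B^k_{ij}$. We also have $g_{02}=g_{12}g_{01}$. The three pairs $(g_{ij},h_{ij})$ lie in $\acl(Me_{ij})$, so they are pairwise independent over $M$ by \eqref{E:star}.

By Fact \ref{F:stab}, some translate $(g,h)$ of $(g_{01},h_{01})$ by a point of $M$ is generic in a connected subgroup $S$. This subgroup projects onto $G$, since $g$ is generic in $G$. As $M(h)=M(h_{01})$, Lemma \ref{L:quad} concludes.
\end{proof}

\section{Coloured subgroups and finite covers}\label{S:sub}

We first describe the subgroups of a standard group. For fields, the following lemma refines \cite[Th\'eor\`eme B]{BMW}, and its proof begins in the same way.

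\begin{lemma}\label{L:sub}
Let $E$ be a connected subgroup of a standard group $H$, both definable over a model $M$. Then for some $n$ there is a connected $M$-definable subgroup $E'\le E\times V^n$, projecting onto $E$ with finite kernel, with the following properties. Here $J_k$ denotes the envelope of the image of $E'$ in $H_k\times\bV^n$.
\begin{enumerate}
\item If $(a,t)$ is generic in $E'$ over a model $N\supseteq M$, then $t$ is linearly independent over $\lin N$ and $\cl{N(a)}=N(a)[t]$.
\item $E'=\{(h,v)\in H\times V^n:(h_k,v)\in J_k\text{ for all }k\}$.
\item In the green case, $J_1\to(K^*)^n$ is surjective with connected kernel.
\end{enumerate}
In particular, $E'$ embeds densely in $\prod_kJ_k$ as the kernel of a standard map.
\end{lemma}

\begin{proof}
Let $a,b$ be independent generics of $E$, and put $A=\cl{M(a)}$, $B=\cl{M(b)}$ and $C=\cl{M(ab)}$. These spans are pairwise independent over $M$. The span $A+B$ is strong and contains $M(ab)$, so it contains $C$. A basis of $\lin C$ over $\lin M$ can thus be written $t+t'$, with $t$ in $\lin A$ and $t'$ in $\lin B$. Let $n$ be its length.

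Since $\lin B\cap\lin C=\lin M$, the tuple $t$ is linearly independent over $\lin M$. As $a\equiv_Mab$, it is a basis of $\lin A$ over $\lin M$. Apply Fact \ref{F:stab} to $(a,t)$, $(b,t')$ and $(ab,t+t')$. The coset we obtain projects onto $E$. So after translating $t$ by a point of $M$, the pair $(a,t)$ is generic in a connected subgroup $E'$. The kernel of $E'\to E$ is finite because $t\in\acl(Ma)$. Statement (1) holds over $M$. It follows over $N$, since $N+A$ is strong when $a\ind_MN$.

In the green case, the projection $\chi:J_1\to(K^*)^n$ is surjective, because $t$ satisfies no multiplicative relation. Let $\chi':J_1\to J_1/(\ker\chi)^0\cong(K^*)^n$ be the quotient map, so that $\chi$ is $\chi'$ followed by an isogeny. The preimage of $U^n$ under this isogeny is the product of $U^n$ with a finite group. As $E'$ is connected, $\chi'(E')\subseteq U^n$. Replacing $t$ by the basis $\chi'(a,t)$, we obtain (3).

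For (2), it suffices to show that each $M$-point $(h,v)$ of the right-hand side lies in $E'$. The pairs $(a_k,t)$ and $(h_ka_k,v+t)$ are both $T_k$-generic in $J_k$ over $M$. So there are $T_k$-elementary permutations $f_k$ of $A^{(k)}$ over $M$ sending the first to the second. If $\F$ is finite, they all induce the same permutation of $\lin A$.

In the green case we must also respect the green roots. For $q\ge1$, the algebraic group $\{(z,w):(z,w^q)\in J_1\}$ is connected by (3). Both $(a,t^{1/q})$ and $(ha,(vt)^{1/q})$ are generic in it, where the roots are the green ones. By compactness we can choose $f_1$ to match these roots for all $q$, and then it permutes $\lin A$.

In all cases Lemma \ref{L:span}(2) gives $(ha,v+t)\equiv_M(a,t)$. Thus $(h,v)\in E'$.
\end{proof}

In Proposition \ref{P:cover}, the map $S\to H$ has finite kernel. Since we want an isomorphism, we must now absorb this kernel into the standard group.

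\begin{prop}\label{P:finite}
Let $S$ be a connected group and $\phi:S\to H$ a homomorphism to a standard group, all definable over a model $M$. Suppose that a generic $x\in S$ satisfies $x\in\dcl(M(\phi(x)))$. Then $S$ is a definable quotient of a definable subgroup of a standard group.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:sub} to $E=\phi(S)$. Replace $S$ by the connected component of $S\times_EE'$, and $H$ by $\prod_kJ_k$. The hypothesis is preserved. Now $\phi(S)$ is dense, and there are $T_k$-definable homomorphisms $\rho_k:H_k\to\bV^n$ with the following property. If $x$ is generic over a saturated model $N\supseteq M$ with $|N|>|M|$, then $t=\rho_k(\phi_k(x))$ lies in $V^n$ and does not depend on $k$, and the span $C=N(\phi(x))[t]$ is strong. The kernel $F$ of $\phi$ is finite, hence central.

Let $\Pi_k$ be the profinite group of $T_k$-elementary permutations of $C^{(k)}$ fixing $N$, $\phi_k(x)$ and $\lin C$ pointwise. By Lemma \ref{L:span}(2), each $\tau\in\prod_k\Pi_k$ is elementary. So it acts on $x$, and $\tau(x)=\chi(\tau)x$ for a continuous homomorphism $\chi:\prod_k\Pi_k\to F$. By Galois theory in $T_k^{\mathrm{eq}}$, the open subgroup $\Pi_k\cap\ker\chi$ is the stabiliser of a finite tuple $c_k\in C^{(k)}$, which we take to contain $\phi_k(x)$. The fixed set of this subgroup is
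\[
D_k=\dcl_k(N,\lin C,c_k).
\]
Put $c=(c_k)_k$. An automorphism fixing $Nc$ fixes $\lin C$ pointwise and induces an element of $\ker\chi$. Hence $x\in\dcl(Nc)$. Enlarging $M$ inside $N$ without changing its cardinality, we may assume that $xc\ind_MN$. Then $x\in\dcl(Mc)$ and $c_k\in\acl_k(M\phi_k(x))$.

Choose $a\in S(N)$ generic over $M$, and an automorphism $\sigma$ over $N$ with $\sigma(x)=ax$. It preserves $C$ and normalises each $\Pi_k$. Since $F$ is central, $\chi(\sigma\tau\sigma^{-1})=\chi(\tau)$. Therefore $\sigma(D_k)=D_k$.

If $\F$ is finite, then $D_k=\dcl_k(Nc_k)$, so $c_k$ and $\sigma(c_k)$ are $T_k$-interdefinable over $N$. In the green case, $c_1$ and $\sigma(c_1)$ are $T_1$-interdefinable over $N$ and $t^{1/q}$, for some $q$. As $\sigma$ multiplies $t^{1/q}$ by a point of $N$, we reach the same conclusion after adding $t^{1/q}$ to $c_1$.

Thus $\sigma$ induces the germ $\eta_k$ of an invertible map on $\tp_k(c_k/M)$. It lies above the translation by $\phi_k(a)$, which is $T_k$-generic in $H_k$. Lemma \ref{L:germs} provides $T_k$-definable groups of germs $\widehat H_k$. Let $\Omega$ be the set of pairs $(\zeta,b)\in(\prod_k\widehat H_k)\times S$ such that
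\[
(\zeta(c'),bx')\equiv_{M\zeta b}(c',x')
\]
for $(c',x')$ realising $\tp(c,x/M)$ independently from $\zeta,b$. This is a subgroup, type-definable over $M$, and hence definable. Since $x\in\dcl(Mc)$, the element $b$ is determined by $\zeta$. So $\Omega$ is the graph of a homomorphism from a definable subgroup of $\prod_k\widehat H_k$ to $S$. It contains $((\eta_k)_k,a)$, so this homomorphism is surjective.
\end{proof}

\begin{corollary}\label{C:pres}
Every connected definable group is definably isomorphic to a quotient $E/\Gamma$, where
\begin{enumerate}
\item $E$ is connected and dense in a standard group $H$, and is the kernel of a standard map $\rho:H\to Q^r$;
\item the definable normal subgroup $\Gamma$ contains no infinite $T_k$-definable subgroup of a factor $H_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Propositions \ref{P:cover} and \ref{P:finite}, the group is a quotient of a definable subgroup of a standard group, which we may take connected. Lemma \ref{L:sub} then gives a presentation satisfying (1). Choose one with $\sum_k\dim H_k$ minimal, where $\dim H_k$ is the rank in $T_k$.

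By Zilber's indecomposability theorem in $T_k$, the factor $H_k$ has a largest connected $T_k$-definable subgroup $L_k$ contained in $\Gamma$. It is normalised by $E$, hence by $H_k$. Moreover $\rho_k(L_k)=0$. For fusions this is immediate from $L_k\subseteq\ker\rho$. For fields it holds because $V^r$ contains no infinite algebraic subgroup. We may therefore factor out $L_k$ and keep (1). By minimality, $L_k$ is trivial.
\end{proof}

\section{Le tore retrouv\'e}\label{S:green}

In this section $T$ is the theory of a green field. Since $U$ is a $\Q$-vector space, a homomorphism of tori $Z\to Z'$ maps $Z_U$ into $Z'_U$. The induced map is surjective if the homomorphism is, and it is bijective exactly when the homomorphism is an isogeny. So morphisms of triples induce definable homomorphisms, and equivalences induce isomorphisms.

The group $Z_U$ is dense in $Z$. Being torsion-free, it contains no non-trivial algebraic subgroup. It follows that $E(H,L)$ is dense in $H$, and that $L$ is its largest connected algebraic subgroup. Also $E(H,L)$ is connected, since $U$ is connected and $L$ is generated by divisible subgroups.

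\begin{lemma}\label{L:greensub}
A connected definable subgroup $E$ of an algebraic group is of the form $E(H,L)$, where $H$ is its Zariski closure.
\end{lemma}

\begin{proof}
In Lemma \ref{L:sub} we have $E'=E(J_1,L')$, where $L'$ is the kernel of $J_1\to(K^*)^n$. Project to $H$, and let $L$ be the image of $L'$.
\end{proof}

\begin{theorem}\label{T:green}
Every connected group interpretable in a green field is definably isomorphic to $G(H,L,Z)$ for some triple $(H,L,Z)$.
\end{theorem}

\begin{proof}
Take $E/\Gamma$ as in Corollary \ref{C:pres}. As $\Gamma$ contains no infinite algebraic subgroup, Lemma \ref{L:greensub} shows that $\Gamma^0=Z_U$ for a torus $Z$. This torus is normal in the connected group $H$, and so central.

The group $\Gamma$ is a central extension of a finite group by the uniquely divisible group $Z_U$. Hence $\Gamma=Z_U\times F$, where $F$ is the finite set of its torsion elements. Then $F$ is normal in $E$, and so in $H$. Passing to $H/F$, we may assume that $\Gamma=Z_U$. By Lemma \ref{L:greensub} we have $E=E(H,L)$ for some $L$.

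It remains to arrange that $Z\le L$. Put $Z_1=(Z\cap L)^0$. Choose subtori $Z_2\le Z$ and $H_1/L\le H/L$ such that the product maps $Z_1\times Z_2\to Z$ and $(H_1/L)\times Z_2\to H/L$ are isogenies. Then
\[
E=E(H_1,L)\times(Z_2)_U\qquad\text{and}\qquad Z_U=(Z_1)_U\times(Z_2)_U .
\]
So $E/\Gamma\cong G(H_1,L,Z_1)$.
\end{proof}

The next result completes the proof of Theorem A.

\begin{theorem}\label{T:hom}
Let $\varphi:G(H,L,Z)\to G(H',L',Z')$ be a definable homomorphism. There are an equivalence $p:(H'',L'',Z'')\to(H,L,Z)$ and a morphism $f:(H'',L'',Z'')\to(H',L',Z')$ such that $f$ induces $\varphi\circ p$. If $\varphi$ is an isomorphism, then $f$ is an equivalence.
\end{theorem}

\begin{proof}
Write $E=E(H,L)$ and $E'=E(H',L')$. Let $D\le E\times E'$ be the preimage of the graph of $\varphi$. It is an extension of $E$ by $Z'_U$, so it is connected. By Lemma \ref{L:greensub}, $D=E(\overline D,L'')$ for some $L''$. Let $p$ and $f$ be the two projections of $\overline D$.

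The connected algebraic group $p(L'')$ lies in $E$, hence in $L$. The quotient $H/p(L'')$ is a torus, in which the image of $E=p(D)$ consists of green points. This image contains the algebraic group $L/p(L'')$, so $p(L'')=L$. The kernel of $p$ on $L''$ is an algebraic subgroup contained in $1\times Z'_U$, so it is trivial. Hence $p:L''\to L$ is an isomorphism.

Let $Z''\le L''$ correspond to $Z$. It is central in $\overline D$, because $L''$ is normal and $p$ is injective on it. Choose a subtorus $H''/L''$ of $\overline D/L''$ on which $p$ induces an isogeny onto $H/L$. Then $p$ restricts to an equivalence, and $E''=E(H'',L'')$ lies in $D$. We have $f(L'')\subseteq L'$, since $f(L'')$ is a connected algebraic subgroup of $E'$. Also $f(Z''_U)\subseteq Z'_U$ by the definition of $D$, whence $f(Z'')\subseteq Z'$. So $f$ is a morphism, and it induces $\varphi\circ p$.

Suppose that $\varphi$ is an isomorphism. The kernel of $f$ on $L''$ lies in $Z''_U$, so it is trivial. From $E'=f(E'')Z'_U$ we get $H'=f(H'')Z'$. Thus $f(L'')$ is normal in $H'$, the quotient is a torus, and the image of $E'$ in it consists of green points. As above, $f(L'')=L'$. Now $f$ maps $Z''_U$ onto $Z'_U$, so $f(Z'')=Z'$. Finally, $f$ induces a bijection $E''/L''\to E'/L'$. Therefore $H''/L''\to H'/L'$ is an isogeny, and $f$ is an equivalence.
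\end{proof}

\begin{corollary}
In the collapsed green field, $G(H,L,Z)$ has Morley rank $2\dim(L/Z)+\dim Z+\dim(H/L)$. Up to definable isomorphism, the only connected groups of Morley rank $1$ are $U$ and $K^*/U$.
\end{corollary}

\begin{proof}
The group has a normal series with quotients $Z/Z_U$, $L/Z$ and $(H/L)_U$. The field has rank $2$, and $U$ has rank $1$.
\end{proof}

\section{Red fields and the fusion over a vector space}

Now $\F$ is finite. Tori are no longer available, and centrality will come from the uniqueness of the strong closure instead. In the notation of Section \ref{S:spans}, Theorem B reads as follows.

\begin{theorem}\label{T:red}
Let $G$ be a connected definable group. There are a standard group $H^*$, a standard map $\rho^*:H^*\to Q^r$ and $T_k$-definable homomorphisms $\iota_k$ from $\bV^s$ to the centre of $H_k^*$ with the following properties. The map $\iota=(\iota_k)_k$ sends $V^s$ into $\ker\rho^*$ with finite kernel, and $G$ is definably isomorphic to the quotient of $\ker\rho^*/\iota(V^s)$ by a finite central subgroup.
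\end{theorem}

\begin{proof}
Write $G=E/\Gamma$ with $E=\ker\rho\le H$ as in Corollary \ref{C:pres}, all defined over a model $M$. Since $\Gamma/\Gamma^0$ is finite and normal in the connected group $E/\Gamma^0$, it is central. So it suffices to realise $E/\Gamma^0$ as $\ker\rho^*/\iota(V^s)$.

Apply Lemma \ref{L:sub} to $\Gamma^0$. We get $\Gamma'\le\Gamma^0\times V^s$ and envelopes $J_k\le H_k\times\bV^s$. By part (2) of that lemma, the kernel of $J_k\to\bV^s$ is a subgroup of the factor $H_k$ contained in $\Gamma^0$. It is therefore finite. Thus $\Gamma'\to V^s$ has finite kernel, and the connected groups $\Gamma'$ and $\Gamma^0$ are abelian.

\smallskip
\emph{Step 1: each $J_k$ is central in $H_k\times\bV^s$.}
Let $N\supseteq M$ be a saturated model with $|N|>|M|$, and let $(\gamma,v)$ be generic in $\Gamma'$ over $N$. For $e\in E(N)$, choose $v'$ with $(\gamma^e,v')\in\Gamma'$. This pair is generic too, and $N(\gamma^e)=N(\gamma)$. By Lemma \ref{L:sub}(1), $v$ and $v'$ are bases of the same space over $\lin N$. So $v'\equiv\Theta_ev$ modulo $N$, for some $\Theta_e\in\mathrm{GL}_s(\F)$.

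This matrix does not depend on the choices made, as the finite kernel of $\Gamma'\to\Gamma^0$ lies in $M$. It depends only on $\tp(e/M)$, and $\Theta_{ee'}=\Theta_{e'}\Theta_e$. Since $E$ is connected, $\Theta_e=1$ for all $e$. Then $(\gamma^e\gamma^{-1},v'-v)\in\Gamma'$, with $v'-v$ in $N$. Hence $\gamma^e\gamma^{-1}\in N$. The endomorphism $\gamma\mapsto\gamma^e\gamma^{-1}$ of $\Gamma^0$ is generically constant, and thus trivial. So $\Gamma^0$ is central in $E$, and the claim follows by density.

\smallskip
\emph{Step 2: for some matrix $\Lambda$ over $\F$, we have $\rho_k(h)=\Lambda w$ for all $k$ and all $(h,w)\in J_k$.}
The common value of the $\rho_k(\gamma_k)$ has its coordinates in $V$ and in every component of the strong span $M(\gamma)[v]$. By Lemma \ref{L:span}(2), it equals $\Lambda v$ plus a point of $M$. A generically constant homomorphism on $\Gamma'$ is zero, so this point is $0$. The identity then passes to the envelopes.

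\smallskip
\emph{Step 3: let $B_k$ be the image of $J_k$ in $\bV^s$. Every element of $\prod_k\bV^s$ has the form $(b_k+w)_k$, with $b_k\in B_k$ and $w\in V^s$.}
Put $\beta=\epsilon\sum_k\dim B_k$. As $\dim J_k=\dim B_k$, we have $d(\gamma v/M)=\delta(M(\gamma)[v]/M)=\beta-s$. The group $\Delta=V^s\cap\bigcap_kB_k$ is the projection of $\Gamma'$. For any $z\in\Delta$, and $z'$ generic in $\Delta$ over $Mz$, we get
\[
d(z/M)=d(z+z'/Mz')\le d(z+z'/M)\le\beta-s .
\]

By Fact \ref{F:amalgam}(4), there is $b\in\prod_kB_k$ with $d(b/M)=\beta$: take $b_k$ generic in $B_k$ in the sense of $T_k$, with transcendence bases which together have maximal dimension. Let $w\in V^s$ be generic over $Mb$, and put $c=(b_k+w)_k$. If $(b',w')$ is an independent copy of $(b,w)$ over $Mc$, then $w-w'\in\Delta$. So
\[
d(bw/Mc)=d(w-w'/Mcw')\le\beta-s .
\]
Since $d(bw/M)=\beta+s$, this gives $d(c/M)\ge2s$. By Lemma \ref{L:generic}, $c$ is generic in $\prod_k\bV^s$. The elements of the required form make up an $M$-definable subgroup containing $c$, which proves the claim.

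\smallskip
\emph{Step 4: the complex.}
By Steps 1 and 2 we can define
\[
H_k^*=(H_k\times\bV^s)/J_k,\qquad \iota_k(w)=(1,w)J_k,\qquad \rho_k^*((h,w)J_k)=\rho_k(h)-\Lambda w .
\]
The natural homomorphism $\psi:E\times V^s\to H^*$ has kernel $\Gamma'$, by Lemma \ref{L:sub}(2), and its image lies in $\ker\rho^*$.

Conversely, by Step 3 every element of $H^*$ has a representative $(h_k,w)_k$ with a single $w\in V^s$. If it lies in $\ker\rho^*$, then the $\rho_k(h_k)$ are all equal to one element of $V^r$, so $h\in E$. Thus $\psi$ maps onto $\ker\rho^*$, and
\[
\ker\rho^*/\iota(V^s)\cong(E\times V^s)/(\Gamma^0\times V^s)\cong E/\Gamma^0 .
\]
The kernel of $\iota$ on $V^s$ is that of $\Gamma'\to\Gamma^0$, which is finite.
\end{proof}

\section{Black fields and the fusion over equality}

In the two remaining cases, $V$ is a pure set: the set of black points, or the universe of the fusion. The predimension is as in Section \ref{S:spans}, with cardinality in place of linear dimension, and Fact \ref{F:amalgam}(1)--(3) holds \cite{Po99,BH,Hr92,HH}. We define spans in the same way, reading ``subset'' for ``subspace'' and union for sum. Lemma \ref{L:span} keeps its proof.

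\begin{theorem}\label{T:black}
In a black field or a fusion over equality, every connected interpretable group is definably isomorphic to the quotient of a standard group by a finite central subgroup.
\end{theorem}

\begin{proof}
We go through Sections \ref{S:cocycle} and \ref{S:sub}, which simplify.

In Lemma \ref{L:free}, an element $w\in W_{01}\cap(W_{02}\cup W_{03})$ outside $N$ lies both in $\acl(P_1y_0y_1)$ and in $\acl(Py_0y_2y_3)$. As before, it lies in $\acl(Py_0)$. Since $P\ind_MP_1y_0y_1$, it lies in $\acl(My_0)$, and so in $W_0$. The rest of that proof is unchanged.

The lemma now gives $W_{01}\subseteq W_{02}\cup W_{12}$, with $W_{01}\cap W_{02}=W_0$ and $W_{01}\cap W_{12}=W_1$. So $W_{01}=W_0\cup W_1$, and in general $Y_{ij}=Y_i+Y_j$. We may thus take $s=0$ and $e_{ij}=g_{ij}$. Statements \eqref{E:tilde}, \eqref{E:strong} and \eqref{E:star} hold, and Lemma \ref{L:quad} and Proposition \ref{P:cover} follow as before.

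In Lemma \ref{L:sub}, we have $\lin C\subseteq\lin A\cup\lin B$. By pairwise independence, $\lin C=\lin M$. So $n=0$, and the proof of (2) shows that a connected subgroup of a standard group is the product of the envelopes of its projections.

Proposition \ref{P:finite} and Corollary \ref{C:pres} now go through with $t$ empty and $r=0$. They present the group as $H/\Gamma$, with $H$ standard and connected. The group $\Gamma^0$ is a product of $T_k$-definable subgroups of the factors, so it is trivial. Hence $\Gamma$ is finite, and therefore central.
\end{proof}

Having isomorphisms rather than isogenies, we can drop connectedness. The following corollary also completes the proof of Theorem C.

\begin{corollary}\label{C:all}
In any of the theories considered, every interpretable group $G$ is definably isomorphic to some $E/\Gamma$, where $E$ is a definable subgroup of a standard group and $E^0$ centralises $\Gamma^0$. Moreover:
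\begin{itemize}
\item in a green field, $\Gamma$ is definably isomorphic to a power of $U$;
\item in a red field or a fusion over a vector space, $\Gamma^0$ is the quotient of a power of $V$ by a finite subgroup;
\item in a fusion over equality, $\Gamma$ is finite;
\item in a black field, $G$ is definably isomorphic to an algebraic group.
\end{itemize}
\end{corollary}

\begin{proof}
Write $G^0=E_1/\Gamma_1$ with $E_1\le H$, using Theorem \ref{T:green}, \ref{T:red} or \ref{T:black}, and put $\Phi=G/G^0$. A choice of coset representatives gives the Kaloujnine--Krasner embedding of $G$ into the wreath product
\[
G^0\wr\Phi=(E_1\wr\Phi)/\Gamma_1^\Phi ,
\]
and this embedding is definable. Let $E$ be the preimage of $G$ in $E_1\wr\Phi$, and put $\Gamma=\Gamma_1^\Phi$. Then $E$ embeds in the standard group $\prod_k(H_k\wr\Phi)$. Its connected component lies in $E_1^\Phi$, and so centralises $\Gamma^0$. In a black field $E^0$ is algebraic by the previous proof, so $E$ is algebraic, and $\Gamma$ is finite.
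\end{proof}

Unlike Theorem A, Theorem B contains no uniqueness statement, and it leaves a finite central quotient.

\begin{question}
When do two complexes as in Theorem B give definably isomorphic groups? In a red field, can the finite central subgroup always be taken to be trivial?
\end{question}

\end{document}
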